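\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lma}{Lemma}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{rmk}{Remark}[section]
\newtheorem{exm}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Var}{\mathrm{Var}}

\title{Expanding the square:\\
\large a short proof of Papathanasiou-type variance expansions\\
for arbitrary target distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ernst, Reinert and Swan expand the variance of a function of a real random variable, to any order, as an alternating sum of weighted squared derivatives plus a remainder of known sign. Their proof iterates a probabilistic Lagrange identity over nested random intervals. We verify the expansion directly. Once the $k$th remainder is written in terms of two iterated distribution functions $A_k$ and $B_k$, expanding the square in it returns the $k$th term minus the previous remainder. The same computation produces the weights, in the form $A_kB_{k+1}+A_{k+1}B_k$. It applies to every law on the line, with or without a density. Upper bounds of Klaassen and Olkin--Shepp type follow.
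\end{abstract}

\section{Introduction}

Chernoff's inequality \cite{C81} bounds the variance of $g(N)$, for $N$ standard normal, by $\E[g'(N)^2]$. It has been extended in two directions. Klaassen \cite{K85} allowed a general target distribution and a free test function in the weight. Papathanasiou \cite{P88}, and Houdr\'e and Kagan \cite{HK95}, showed that the bound is the first term of an alternating expansion. The main theorem of Ernst, Reinert and Swan \cite[Theorem 4.1]{ERS18} unites the two. It gives an expansion of any order with exact remainder, for continuous and lattice targets, with a new test function at each order and, on the lattice, a free choice of forward or backward difference at each order.

In this paper we give a simpler proof of that theorem. Its remainder of order $k$ is an expectation over $2k+2$ variables, but the outer $2k$ can be integrated out at the start, and they leave only two functions of one variable. After that, the theorem follows by expanding a square and exchanging two integrals. The normal distribution already displays the whole argument, so we treat it first.

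\subsection{The Gaussian case}

Let $\gamma$ be the density of $N$, and let $g$ be smooth with derivatives of polynomial growth. Put $a_0=b_0=\gamma$, $a_{k+1}(x)=\int_{-\infty}^xa_k$ and $b_{k+1}(x)=\int_x^\infty b_k$, and consider
\[
R_k=\iint_{s<t}\big(g^{(k)}(t)-g^{(k)}(s)\big)^2a_k(s)b_k(t)\,ds\,dt ,
\]
so that $R_0=\Var[g(N)]$. With $w_k=a_kb_{k+1}+a_{k+1}b_k$, expanding the square gives
\[
R_k=\int g^{(k)}(x)^2w_k(x)\,dx-2\iint_{s<t}g^{(k)}(s)g^{(k)}(t)a_k(s)b_k(t)\,ds\,dt .
\]
For $k\ge1$, insert the definitions of $a_k(s)$ and $b_k(t)$ in the cross term. It becomes
\[
\iint_{u<v}\Big(\int_u^vg^{(k)}\Big)^2a_{k-1}(u)b_{k-1}(v)\,du\,dv=R_{k-1}.
\]
Thus $R_{k-1}+R_k=\int (g^{(k)})^2w_k$, and the alternating sum of these identities telescopes.

So far nothing about $\gamma$ has been used except its decay. Its form enters only in evaluating $w_k$. Integration by parts gives $ka_{k+1}=a_{k-1}+xa_k$ and $kb_{k+1}=b_{k-1}-xb_k$. Hence $kw_k=w_{k-1}$ and $w_k=\gamma/k!$, and we obtain the expansion of \cite{P88,HK95}:
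\[
\Var[g(N)]=\sum_{k=1}^n\frac{(-1)^{k-1}}{k!}\,\E\big[g^{(k)}(N)^2\big]+(-1)^nR_n .
\]

\subsection{Some references}

Papathanasiou's expansion \cite{P88} rests on the Mohr--Noll refinement \cite{MN52} of the Cauchy--Schwarz inequality; the lattice analogue is due to Afendras, Papadatos and Papathanasiou \cite{APP07}. The closest works to ours are \cite{ERS18} and its sequel \cite{ERS19}, which adds a matrix version. Both rely on a probabilistic Lagrange identity. In \cite{ERS18} one starts from a two-copy formula for the variance and conditions on the variables introduced so far. One then applies the Lagrange identity to $\Delta g/\sqrt{\Delta h}$ and $\sqrt{\Delta h}$ on the innermost interval, and proceeds by induction with two more variables at each step. A second induction, run separately for continuous and lattice targets, evaluates the weights when the test functions are the identity.

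Several ingredients below are known. Lagrange's identity is itself proved by expanding a square, so the underlying algebra is shared with \cite{ERS18}. We use it in the form $\frac12\E[(Y-Y')^2]=\E[Y^2]-\E[YY']$, familiar for exchangeable pairs \cite{S86}. Our first kernel $K_1$ is Hoeffding's \cite{H40}, and for $k=1$ our evaluation of the cross term is his covariance identity. That identity is used for first order bounds in \cite{S18} and \cite[Theorem 3.1]{ERS18}, and the kernel is studied as a measure on the plane in \cite{BHS23,BD24}. Weights made of two products occur in \cite{P88,APP07} for the identity test function, and in \cite{ERS19} for a single test function in the continuous case. The splitting of the nested sums into a left and a right factor appears in \cite[Proposition 3.2]{ERS19}, after the expansion has been proved.

What we add is the use of this splitting to carry the proof. It gives every order a kernel of the same shape as Hoeffding's, so that one two-variable computation serves for all orders, including order zero. The Lagrange lemma, the conditioning, the square roots and the induction on nested intervals are then no longer needed.

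\subsection{Outline of the paper and main results}

Section \ref{sec:setup} defines the functions $A_k$ and $B_k$. Section \ref{sec:main} proves the expansion (Theorem \ref{thm:main}) and restates it in the notation of \cite{ERS18} (Corollary \ref{cor:ers}). These two proofs use nothing beyond the Fubini--Tonelli theorem and the fundamental theorem of calculus. The remaining material consists of consequences: explicit weights and examples at the end of Section \ref{sec:main}, and the Klaassen and Olkin--Shepp-type bounds in Section \ref{sec:bounds}.

\section{Iterated distribution functions}\label{sec:setup}

Let $X$ take values in a Borel set $\X\subset\R$, and let $m_0$ be its law. Integrals are over $\X$, and $0\cdot\infty=0$. Following \cite{ERS18}, we record strict and weak inequalities by
\[
\chi^{+}(x,y)=\I[x<y],\qquad \chi^{-}(x,y)=\I[x\le y],
\]
so that $\chi^{\ell}(x,y)+\chi^{-\ell}(y,x)=1$ for either sign $\ell$. Fix $n\ge1$ and signs $\ell_1,\dots,\ell_{n+1}$, the last of which is only a notational convenience. Put
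\[
J_k(u,v)=\{x\in\X:\chi^{\ell_k}(u,x)\chi^{-\ell_k}(x,v)=1\}.
\]
This is $(u,v]\cap\X$ if $\ell_k=+$ and $[u,v)\cap\X$ if $\ell_k=-$. It is empty when $u\ge v$.

\medskip
\noindent\textbf{Assumption A.} We are given $\sigma$-finite Borel measures $m_1,\dots,m_n$ on $\X$ and real Borel functions $g_0=g,g_1,\dots,g_n$, with $\E[g(X)^2]<\infty$, such that
\begin{equation}\label{eq:ftc}
g_{k-1}(v)-g_{k-1}(u)=\int_{J_k(u,v)}g_k\,dm_k
\end{equation}
for $1\le k\le n$ and all $u<v$ in $\X$, the integral being absolutely convergent.

\begin{exm}[Continuous and lattice targets]\label{ex:ers}
The setting of \cite{ERS18} is as follows. Either $\mu$ is Lebesgue measure on an open interval $\X$ and every $\ell_k$ is $0$, or $\mu$ is counting measure on an interval $\X$ of $\mathbb Z$ and each $\ell_k$ is $\pm1$. The variable $X$ has a density $p$ which is positive $\mu$-a.e.\ on $\X$. Write $\Delta^0f=f'$ and $\Delta^{\pm}f(x)=\pm(f(x\pm1)-f(x))$. Take $g\in L^2(p)$ and test functions $h_k$ with $\Delta^{-\ell_k}h_k>0$ $\mu$-a.e., and set
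\[
g_k=\frac{\Delta^{-\ell_k}g_{k-1}}{\Delta^{-\ell_k}h_k},\qquad dm_k=\Delta^{-\ell_k}h_k\,d\mu .
\]
In the continuous case $h_1,\dots,h_n$ and $g_0,\dots,g_{n-1}$ are locally absolutely continuous, and the formula for $g_k$ holds a.e. On the lattice, any values may be assigned to the functions outside $\X$.

Then \eqref{eq:ftc} is the fundamental theorem of calculus or a telescoping sum, and likewise $h_k(v)-h_k(u)=m_k(J_k(u,v))$. In the continuous case points carry no mass, so $\ell_k=0$ may be read as either sign in $\chi^{\pm\ell_k}$ and $J_k$.
\end{exm}

\begin{defn}[Iterated distribution functions]
Let $A_0=B_0=1$ and, for $1\le k\le n+1$,
\[
A_k(x)=\int\chi^{\ell_k}(u,x)A_{k-1}(u)\,m_{k-1}(du),\qquad
B_k(x)=\int\chi^{-\ell_k}(x,v)B_{k-1}(v)\,m_{k-1}(dv).
\]
For $0\le k\le n$ define the weight, the term and the remainder of order $k$ by
\begin{gather*}
W_k=A_kB_{k+1}+A_{k+1}B_k,\qquad T_k=\int g_k^2\,W_k\,dm_k,\\
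R_k=\iint_{s<t}\big(g_k(t)-g_k(s)\big)^2A_k(s)B_k(t)\,m_k(ds)\,m_k(dt).
\end{gather*}
All of these take values in $[0,\infty]$.
\end{defn}

Thus $A_1$ and $B_1$ are the distribution and survival functions of $X$. In particular $W_0=1$ and $T_0=\E[g(X)^2]$.

\section{Papathanasiou-type variance expansions}\label{sec:main}

\begin{thm}\label{thm:main}
Under Assumption A we have $R_0=\Var[g(X)]$ and
\begin{equation}\label{eq:step}
R_{k-1}+R_k=T_k\quad\text{in }[0,\infty],\qquad 1\le k\le n .
\end{equation}
Consequently, if $T_1,\dots,T_n$ are finite, then so is $R_n$, and
\begin{equation}\label{eq:exp}
\Var[g(X)]=\sum_{k=1}^n(-1)^{k-1}T_k+(-1)^nR_n .
\end{equation}
\end{thm}

\begin{proof}
Fix $0\le k\le n$ and put $K_k(s,t)=A_k(s\wedge t)B_k(s\vee t)$. Splitting the integral at $t=s$ by means of $\chi^{\ell_{k+1}}(t,s)+\chi^{-\ell_{k+1}}(s,t)=1$ gives
\begin{equation}\label{eq:marg}
\int K_k(s,t)\,m_k(dt)=W_k(s).
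\end{equation}
Suppose that $T_k<\infty$. Since $K_k$ is symmetric, expanding the square gives
\begin{equation}\label{eq:square}
R_k=\frac12\iint\big(g_k(t)-g_k(s)\big)^2K_k\,dm_k\,dm_k
=T_k-\iint g_k(s)g_k(t)K_k\,dm_k\,dm_k ,
\end{equation}
and the last integral converges absolutely because $2|ab|\le a^2+b^2$. For $k=0$ this says $R_0=\E[g(X)^2]-\E[g(X)]^2$. For $k\ge1$, the definitions of $A_k$ and $B_k$ give
\begin{equation}\label{eq:kernel}
K_k(s,t)=\iint_{u<v}\I[s,t\in J_k(u,v)]\,A_{k-1}(u)B_{k-1}(v)\,m_{k-1}(du)\,m_{k-1}(dv).
\end{equation}
By Fubini's theorem and \eqref{eq:ftc}, the last integral in \eqref{eq:square} is therefore
\[
\iint_{u<v}\Big(\int_{J_k(u,v)}g_k\,dm_k\Big)^2A_{k-1}(u)B_{k-1}(v)\,m_{k-1}(du)\,m_{k-1}(dv)=R_{k-1}.
\]
This proves \eqref{eq:step} when $T_k<\infty$, and \eqref{eq:exp} follows by telescoping.

If $T_k=\infty$, then \eqref{eq:step} is trivial unless $R_k<\infty$. In that case $ab\ge-\frac14(a-b)^2$ shows that the cross term has an integrable negative part. It is then well defined in $(-\infty,\infty]$, its sum with $R_k$ is $T_k$, and the Fubini--Tonelli theorem identifies it with $R_{k-1}$ as before.
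\end{proof}

\begin{rmk}[On finiteness]\label{rmk:finite}
The terms $T_k$ are finite whenever the right side of \eqref{eq:exp} has a meaning. Indeed, if $T_k$ is the first infinite one, then $R_{k-1}<\infty$, so $R_k=\infty$ by \eqref{eq:step}. The next summand, which is $T_{k+1}\ge R_k$ or else $R_n$, is then infinite and has the opposite sign. This can happen even for bounded $g$: take $g(x)=\sin(e^{x^2})$ in the Gaussian case.
\end{rmk}

We now write the theorem with the nested expectations of \cite{ERS18}. In the setting of Example~\ref{ex:ers}, let $X_1,X_2,\dots$ be independent copies of $X$. Put $Z_0=1$ and
\[
Z_k=\prod_{i=1}^k\chi^{\ell_i}(X_{2i-1},X_{2i+1})\,\chi^{-\ell_i}(X_{2i+2},X_{2i})\,
\frac{\Delta^{-\ell_i}h_i(X_{2i+1})}{p(X_{2i+1})}\,\frac{\Delta^{-\ell_i}h_i(X_{2i+2})}{p(X_{2i+2})}.
\]
The weights and the remainder of that paper are
\begin{align*}
\Gamma_k(x)&=\frac1{p(x)}\,\E\Big[\big(h_k(X_{2k})-h_k(X_{2k-1})\big)\,\I[x\in J_k(X_{2k-1},X_{2k})]\,Z_{k-1}\Big],\\
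R_n^{\pmb\ell}&=\E\Big[\big(g_n(X_{2n+2})-g_n(X_{2n+1})\big)^2\,\I[X_{2n+1}<X_{2n+2}]\,Z_n\Big].
\end{align*}

\begin{cor}[{\cite[Theorem 4.1]{ERS18}}]\label{cor:ers}
In the setting of Example \ref{ex:ers} we have $\Gamma_k=W_k/p$ and $R_n^{\pmb\ell}=R_n$. Moreover,
\[
\Var[g(X)]=\sum_{k=1}^n(-1)^{k-1}\E\left[\frac{\big(\Delta^{-\ell_k}g_{k-1}(X)\big)^2}{\Delta^{-\ell_k}h_k(X)}\,\Gamma_k(X)\right]+(-1)^nR_n^{\pmb\ell}
\]
whenever the right side is not of the form $\infty-\infty$.
\end{cor}

\begin{proof}
The factor $\Delta^{-\ell_i}h_i/p$ turns the law of $X$ into $m_i$. Hence integrating out $X_1,X_3,\dots,X_{2k-1}$ in this order is the recursion defining $A_k$, and integrating out $X_2,X_4,\dots,X_{2k}$ is the one defining $B_k$. That is, for Borel $F\ge0$,
\[
\E\big[F(X_{2k+1},X_{2k+2})Z_k\big]=\iint F(u,v)A_k(u)B_k(v)\,m_k(du)\,m_k(dv).
\]
At order $n$ this gives $R_n^{\pmb\ell}=R_n$. At order $k-1$, together with $h_k(v)-h_k(u)=m_k(J_k(u,v))$, \eqref{eq:kernel} and \eqref{eq:marg}, it gives
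\[
p(x)\Gamma_k(x)=\int K_k(x,t)\,m_k(dt)=W_k(x).
\]
So the $k$th expectation in the statement is $T_k$, and Theorem \ref{thm:main} and Remark \ref{rmk:finite} apply.
\end{proof}

\begin{rmk}[On the statement]
The printed statement in \cite{ERS18} has misprinted indices in the condition on $h_i$, the recursion for $g_i$ and the product in the remainder. We have followed its proof and the restatement in \cite[Theorem 2.5]{ERS19}. The functions $\Phi$ of \cite{ERS18} contain further indicators that order $X_{2i+1}$ and $X_{2i+2}$; these equal $1$ wherever the rest of the integrand is nonzero. Positivity of $p$ is implicit there, in Lemma 4.2. Here it serves only to write integrals as expectations.
\end{rmk}

The formula $p\Gamma_k=A_kB_{k+1}+A_{k+1}B_k$ holds for every choice of test functions and signs. For identity test functions it yields the weights of \cite[Lemma 4.4]{ERS18} by a direct evaluation.

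\begin{lma}
In Example \ref{ex:ers}, let $h_k(x)=x$ for all $k$. In the continuous case,
\[
W_k(x)=\frac{\E\big[(x-X_1)^{k-1}(X_2-x)^{k-1}(X_2-X_1)\,\I[X_1\le x\le X_2]\big]}{k!\,(k-1)!}.
\]
In the lattice case, let $r$ be the number of $+$ signs among $\ell_1,\dots,\ell_k$, and put $D_1=x-X_1-r$ and $D_2=X_2-x-(k-r)$. Then
\[
W_k(x)=\E\left[\binom{D_1+k-1}{k-1}\binom{D_2+k-1}{k-1}\frac{X_2-X_1}{k}\,\I[D_1\ge0,\ D_2\ge0]\right].
\]
\end{lma}

\begin{proof}
In the continuous case, repeated integration gives $A_k(x)=\E[(x-X_1)^{k-1}\I[X_1\le x]]/(k-1)!$, and symmetrically for $B_k$. Now use $(x-X_1)+(X_2-x)=X_2-X_1$.

On the lattice, $A_k(x)$ is the expected number of ways to write $x-X_1$ as an ordered sum of $k$ nonnegative integers, $r$ prescribed ones being positive. Thus $A_k(x)=\E\big[\binom{D_1+k-1}{k-1}\I[D_1\ge0]\big]$, and $B_k(x)$ is the same with $D_2$. By \eqref{eq:marg}, $W_k$ does not depend on $\ell_{k+1}$, so we may take $\ell_{k+1}=+$. Passing to $A_{k+1}$ and $B_{k+1}$ then multiplies the two binomial coefficients by $D_1/k$ and $(D_2+k)/k$. These factors add up to $(X_2-X_1)/k$.
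\end{proof}

\begin{exm}[Pearson targets]
Take $h_k(x)=x$ in the continuous case, and let $X$ have mean $\nu$. Suppose that the Stein kernel $\tau(x)=\E[(\nu-X)\I[X\le x]]/p(x)$ is a polynomial of degree at most two, with coefficient $\delta$ for $x^2$. If $k\ge1$ and $\E|X|^{k+1}<\infty$, the identity $\E[(X-\nu)f(X)]=\E[\tau(X)f'(X)]$ applied to $f(y)=(x-y)_+^k$ and $f(y)=(y-x)_+^k$ gives
\begin{align*}
(k+1)(1-k\delta)A_{k+2}&=\tau A_k+(x-\nu-k\tau')A_{k+1},\\
(k+1)(1-k\delta)B_{k+2}&=\tau B_k-(x-\nu-k\tau')B_{k+1}.
\end{align*}
Hence $(k+1)(1-k\delta)W_{k+1}=\tau W_k$. Since $W_1=\tau p$, we recover Johnson's formula \cite{J93}, namely $\Gamma_k=\tau^k/\big(k!\prod_{j=0}^{k-1}(1-j\delta)\big)$. It covers the normal, Beta and Gamma distributions.
\end{exm}

\begin{exm}[A target that is neither continuous nor lattice]
Let $X$ be $0$ with probability $1-\theta$ and standard exponential otherwise. Take $\X=[0,\infty)$, $m_k$ Lebesgue measure and $g_k=g^{(k)}$ with $g\in C^n(\X)$. For $x>0$ and $k\ge1$ we have $B_k(x)=\theta e^{-x}$, while $A_1(x)+A_2(x)=x+1-\theta$. So \eqref{eq:exp} holds with
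\[
T_k=\theta\int_0^\infty g^{(k)}(x)^2\left(\frac{x^k}{k!}+(1-\theta)\frac{x^{k-1}}{(k-1)!}\right)e^{-x}\,dx .
\]
\end{exm}

\section{Klaassen and Olkin--Shepp-type bounds}\label{sec:bounds}

The other two upper bounds of \cite{ERS18} come from the case $n=1$. In the setting of Example \ref{ex:ers}, write $\ell=\ell_1$ and $h=h_1$. For $h\in L^1(p)$, the inverse Stein operator is
\[
\mathcal L_p^\ell h(x)=\frac1{p(x)}\,\E\big[(h(X)-\E[h(X)])\,\chi^\ell(X,x)\big].
\]

\begin{cor}[Klaassen-type bound, {\cite[Theorem 3.1]{ERS18}}]
If $h\in L^1(p)$, then $\Gamma_1=-\mathcal L_p^\ell h$ and
\[
\Var[g(X)]\le\E\left[\big(\Delta^{-\ell}g(X)\big)^2\,\frac{-\mathcal L_p^\ell h(X)}{\Delta^{-\ell}h(X)}\right].
\]
Equality holds if and only if $g=\alpha h+\beta$ on $\X$ for some constants $\alpha,\beta$.
\end{cor}

\begin{proof}
We have $p(x)\Gamma_1(x)=\E[(h(X_2)-h(X_1))\chi^\ell(X_1,x)(1-\chi^\ell(X_2,x))]$. The part containing both indicators vanishes by antisymmetry, and what remains is $-p(x)\mathcal L_p^\ell h(x)$. The inequality is therefore $R_0\le T_1$, with equality if and only if $R_1=0$.

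Let $U$ be the union of the sets $J_1(u,v)$ over $u<v$ in $\X$. For $s<t$, the product $A_1(s)B_1(t)$ is positive exactly when $s,t\in U$. So $R_1=0$ means that $g_1$ equals a constant $\alpha$ a.e.\ on $U$. By \eqref{eq:ftc}, this means that $g-\alpha h$ is constant on $\X$.
\end{proof}

The bound is unchanged when $h$ is replaced by $-h$, so decreasing test functions are covered too. The lower bound in \cite[Theorem 3.1]{ERS18} is a single application of the Cauchy--Schwarz inequality, independent of the expansion, and we do not revisit it.

\begin{cor}[Matrix expansion, {\cite[Theorem 2.5]{ERS19}}]
Let $\mathbf g$ be $\R^d$-valued. Suppose that its coordinates satisfy Assumption A for the same measures and signs, with finite terms $T_1,\dots,T_n$. Define matrices $\mathbf T_k$ and $\mathbf R_n$ by replacing each square $z^2$ in $T_k$ and $R_n$ by $\mathbf z\mathbf z^{\top}$. Then $\mathbf R_n$ is nonnegative definite and
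\[
\mathrm{Cov}[\mathbf g(X)]=\sum_{k=1}^n(-1)^{k-1}\mathbf T_k+(-1)^n\mathbf R_n .
\]
\end{cor}

\begin{proof}
We argue as in \cite{AP11}. All entries are finite by the Cauchy--Schwarz inequality. For each $c\in\R^d$, Theorem \ref{thm:main} applied to $c^\top\mathbf g$ shows that the two sides have the same quadratic form at $c$, and that $c^\top\mathbf R_nc\ge0$. Both sides are symmetric, so they are equal.
\end{proof}

For $n=1$ and $d=2$ this gives $\mathrm{Cov}[\mathbf g(X)]\le\mathbf T_1$ in the Loewner order, which is the extension in \cite[Theorem 5.1]{ERS18} of the inequality of Olkin and Shepp \cite{OS05}.

\begin{rmk}
That theorem is stated for $\Delta^{-\ell}h\ne0$ a.s., but its proof takes $\sqrt{\Delta^{-\ell}h}$, and some sign condition is necessary. For a standard normal target and $h(x)=x^2+x$, the weight $\Gamma_1/h'=(x+1)/(2x+1)$ is negative on $(-1,-\frac12)$.
\end{rmk}

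\begin{thebibliography}{99}
\small

\bibitem{AP11} G. Afendras and N. Papadatos. On matrix variance inequalities. \emph{J. Statist. Plann. Inference} 141 (2011), 3628--3631.

\bibitem{APP07} G. Afendras, N. Papadatos and V. Papathanasiou. The discrete Mohr and Noll inequality with applications to variance bounds. \emph{Sankhy\=a} 69 (2007), 162--189.

\bibitem{BD24} S. G. Bobkov and D. Duggal. H\"offding's kernels and periodic covariance representations. \emph{J. Math. Sci.} 286 (2024), no.~2.

\bibitem{BHS23} M. Bonnefont, E. Hillion and A. Saumard. Covariance inequalities for convex and log-concave functions. arXiv:2302.05208, 2023.

\bibitem{C81} H. Chernoff. A note on an inequality involving the normal distribution. \emph{Ann. Probab.} 9 (1981), 533--535.

\bibitem{ERS18} M. Ernst, G. Reinert and Y. Swan. Stein-type covariance identities: Klaassen, Papathanasiou and Olkin--Shepp type bounds for arbitrary target distributions. arXiv:1812.10344, 2018.

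\bibitem{ERS19} M. Ernst, G. Reinert and Y. Swan. On infinite covariance expansions. arXiv:1906.08376, 2019. Published as: On Papathanasiou's covariance expansions, \emph{ALEA} 19 (2022), 1827--1849. Numbering refers to the arXiv version.

\bibitem{H40} W. Hoeffding. Masstabinvariante Korrelationstheorie. \emph{Schr. Math. Inst. Univ. Berlin} 5 (1940).

\bibitem{HK95} C. Houdr\'e and A. Kagan. Variance inequalities for functions of Gaussian variables. \emph{J. Theoret. Probab.} 8 (1995), 23--30.

\bibitem{J93} R. W. Johnson. A note on variance bounds for a function of a Pearson variate. \emph{Statist. Decisions} 11 (1993), 273--278.

\bibitem{K85} C. A. J. Klaassen. On an inequality of Chernoff. \emph{Ann. Probab.} 13 (1985), 966--974.

\bibitem{MN52} E. Mohr and W. Noll. Eine Bemerkung zur Schwarzschen Ungleichheit. \emph{Math. Nachr.} 7 (1952), 55--59.

\bibitem{OS05} I. Olkin and L. Shepp. A matrix variance inequality. \emph{J. Statist. Plann. Inference} 130 (2005), 351--358.

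\bibitem{P88} V. Papathanasiou. Variance bounds by a generalization of the Cauchy--Schwarz inequality. \emph{Statist. Probab. Lett.} 7 (1988), 29--33.

\bibitem{S18} A. Saumard. Weighted Poincar\'e inequalities, concentration inequalities and tail bounds related to Stein kernels in dimension one. arXiv:1804.03926, 2018.

\bibitem{S86} C. Stein. \emph{Approximate Computation of Expectations}. IMS Lecture Notes--Monograph Series 7, 1986.

\end{thebibliography}

\end{document}
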